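\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\title{Negative curvature without contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, 53C20; Secondary 60G50}

\begin{document}

\begin{abstract}
We determine the dimensions in which a non-elementary group of isometries of a negatively curved Hadamard manifold has to contain a contracting element. In dimension at most $3$ it does, with no discreteness assumption and even in non-positive curvature. In every dimension at least $4$ we give counterexamples with bounded curvature and no axial isometry at all. In particular, each closed orientable hyperbolic surface is homotopy equivalent to a complete analytic $4$-manifold with $-1\leq K<0$ that has no closed geodesic and no non-constant convex function. We also show that the sublinear tracking of random walks due to Karlsson and Margulis admits no rate, even for simple random walks on surface groups in bounded negative curvature.
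\end{abstract}

\maketitle

\section{Introduction}
An isometry of a proper $CAT(0)$ space $X$ is \emph{axial} if it translates a geodesic line, and it has \emph{rank one} if such a line bounds no flat half-plane. Sisto \cite{Si} showed that in a group acting properly on $X$ the rank one isometries are the contracting elements, and that one of them is enough to make them generic. Namely, if a finitely generated subgroup contains one and is not virtually cyclic, then a simple random walk on it fails to be contracting with exponentially small probability.

This leaves the problem of finding the first contracting element. Call a group of isometries \emph{elementary} if it has a finite orbit in $\partial X$ or preserves a flat (possibly a point). The trivial obstructions are of this kind. For example, the warped products $\R\times_{e^t}N$ of Bishop and O'Neill \cite{BO} have no closed geodesics, but their fundamental groups fix a point at infinity. On the positive side, non-elementary discrete groups acting on visibility manifolds, e.g.\ in curvature $K\leq -1$, contain rank one isometries \cite{EO}. For cocompact groups the problem is the subject of rank rigidity, see \cite{Ba,BB} and the recent \cite{RR,DSZ}. For general non-elementary groups, symmetric random walks with finite second moment have positive drift \cite{Iz} and track geodesic rays \cite{KM}. One might hope to close these rays up to axes, at least if $X$ has no flat strips.

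We show that this can be done in low dimension.

\begin{thm}\label{low}
Let $X$ be a proper $CAT(0)$ space whose visual boundary embeds in $S^2$, for example a Hadamard manifold of dimension at most $3$. Then every non-elementary group of isometries of $X$ contains a rank one isometry.
\end{thm}

So, if the group is finitely generated and acts properly, then by \cite{Si} it has an infinite virtually cyclic hyperbolically embedded subgroup, and its contracting elements are exponentially generic.

Our main result is that this fails completely from dimension $4$ on. Throughout, $\HH$ is the hyperbolic plane and $G=PSL_2(\R)$. Two hyperbolic elements of $G$ are \emph{independent} if they have no common fixed point in $\partial\HH$. We say that a manifold has \emph{bounded negative curvature} if $-k\leq K<0$ for some constant $k$.

\begin{thm}\label{main}
For every $n\geq4$ there is a real analytic Hadamard $n$-manifold $X$ of bounded negative curvature, with a proper isometric action of $G$, such that
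\begin{enumerate}
\item no element of $G$ is axial,
\item every subgroup of $G$ containing two independent hyperbolic elements is non-elementary on $X$,
\item no two points of the limit set of $G$ are joined by a geodesic line.
\end{enumerate}
For $n=4$, moreover, one orbit is a copy of $\HH$ on which $7d_\HH\leq d_X\leq 7d_\HH+2/7$, and the convex hull of this orbit is $X$.
\end{thm}

The metric is explicit, see Definition \ref{metric}. Passing to quotients we get the following.

\begin{cor}\label{quot}
Every closed orientable hyperbolic surface is the base of an $\R^2$-bundle $M$ carrying a complete analytic metric with $-1\leq K<0$ and positive injectivity radius, such that
\begin{itemize}
\item the geodesic flow of $M$ has empty non-wandering set, so that every geodesic is a proper map and none is closed,
\item every convex function on $M$ is constant.
\end{itemize}
\end{cor}

Theorem \ref{main} also shows that the Karpelevich--Mostow theorem \cite{Ka,Mo}, which provides a totally geodesic orbit for a semisimple group acting on a symmetric space of non-compact type, has no analogue for Hadamard manifolds. The closest earlier examples we know are those of Monod and Py \cite{MP}: proper $CAT(-1)$ spaces on which $G$ acts with no invariant convex copy of $\HH$. Those actions are cocompact and have plenty of axes. Ours, for $n=4$, has no proper invariant closed convex subset and is not cocompact.

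A deformation of the metric has a consequence for random walks. A simple random walk with positive drift stays within distance $o(n)$ of a geodesic ray \cite{KM}, and for non-elementary actions on Gromov hyperbolic spaces the error is $O(\log n)$ \cite{MT}. In bounded negative curvature, $o(n)$ cannot be improved.

\begin{thm}\label{slow}
Let $\vartheta:[0,\infty)\to[0,\infty)$ satisfy $\vartheta(T)=o(T)$. There is a Hadamard $4$-manifold $X$ of bounded negative curvature with a proper isometric action of $G$ satisfying $(1)$--$(3)$ above, and a quasi-isometrically embedded orbit $Go$, with the following property. For every geodesic ray $\gamma$, all $p\in Go$ outside a compact set satisfy
$$d(p,\gamma)\geq \vartheta(d(o,p)).$$
\end{thm}

The most important question in this direction is not settled here. We do not know whether every subgroup of a $CAT(0)$ group is virtually abelian or contains a non-abelian free group; see \cite{HIJKW} for torsion subgroups. What Theorem \ref{main} shows is that a proof based on finding axes, or lines between limit points, has to use more than the bounded geometry of the space.

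\subsection*{Outline}
Section \ref{prelim} collects the known results we use. In Section \ref{lowsec} we prove Theorem \ref{low}. Section \ref{constr} contains the construction of the metrics and the curvature computation. Theorem \ref{main} and Corollary \ref{quot} are proven in Section \ref{geod}, and Theorem \ref{slow} in Section \ref{walks}.

\section{Definitions and first properties}\label{prelim}
Let $X$ be a proper $CAT(0)$ space with basepoint $o$. We give $\partial X$ the cone topology and denote the Tits metric by $d_T$. The \emph{limit set} of a group of isometries is the set of accumulation points of an orbit in $\partial X$. We need the following facts, see \cite[Section II.4, Lemmas III.3.1 and III.3.2]{Ba} and \cite[Chapter II.9]{BH}.

\begin{lemma}\label{tits}
The metric $d_T$ is lower semicontinuous for the cone topology. Points at finite Tits distance are joined by a Tits geodesic, which is a continuous path in $\partial X$. If $d_T(\xi,\eta)>\pi$ and $g_n$ are isometries with $g_no\to\xi$ and $g_n^{-1}o\to\eta$, then $g_n$ has rank one for $n$ large.
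\end{lemma}

Let $H$ be a countable group of isometries of $X$, and let $\mu$ be a symmetric probability measure whose support generates $H$, with $\sum\mu(g)d(o,go)^2<\infty$. Let $Z_n$ be the product of $n$ independent elements with law $\mu$. The \emph{drift} is the almost sure limit $L$ of $d(o,Z_no)/n$.

\begin{thm}\label{drift}
\hskip 0cm
\begin{enumerate}
\item \emph{\cite{Iz}} If $H$ fixes no point of $\partial X$ and $L=0$, then $H$ preserves a flat.
\item \emph{\cite{KM}} If $L>0$, then almost surely there is a ray $\gamma$ from $o$ such that $d(Z_no,\gamma(Ln))=o(n)$.
\end{enumerate}
\end{thm}

In the second case we denote by $\nu$ the law of $\gamma(\infty)=\lim Z_no$. It is stationary, that is, $\nu=\sum\mu(g)g_*\nu$.

\begin{lemma}\label{pairs}
Suppose $L>0$. Then $d_T\geq\pi$ almost everywhere for $\nu\times\nu$. If $H$ contains no rank one isometry, then $d_T=\pi$ almost everywhere.
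\end{lemma}

\begin{proof}
Let $Z_n,Z'_n$ be independent walks, tracking the rays $\gamma,\gamma'$. As $\mu$ is symmetric, $Z_n^{-1}Z'_n$ has the law of $Z_{2n}$. Hence $d(\gamma(T),\gamma'(T))/T$, which always converges, has limit $2$ almost surely. This gives the first claim.

In the compactification $X\cup\partial X$, the distance between $Z_{2n}o$ and $Z_no$ tends to $0$ in probability. The same holds for $Z_{2n}^{-1}o$ and $Z_{2n}^{-1}Z_no$. As $Z_n$ and $Z_{2n}^{-1}Z_n$ are independent, the law of $(Z_{2n}o,Z_{2n}^{-1}o)$ tends to $\nu\times\nu$. So every pair in the support of $\nu\times\nu$ is a limit of pairs $(g_no,g_n^{-1}o)$ with $g_n\in H$, and Lemma \ref{tits} gives the second claim.
\end{proof}

\section{Contracting elements in low dimension}\label{lowsec}
If there is no rank one isometry, random boundary points are pairwise joined by Tits geodesics of length $\pi$. In a sphere these have to cross, and we will see that they can only cross at their midpoints.

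We use van Kampen's theorem \cite{vK}: any continuous map from $K_5$ or $K_{3,3}$ to $S^2$ sends some two edges with no common vertex to intersecting paths. This obstruction was brought to the study of group actions in \cite{BKK}.

\begin{proof}[Proof of Theorem \ref{low}]
Let $H$ be non-elementary and suppose that it contains no rank one isometry. The isometry group of $X$ is second countable, and stabilizers of flats and of finite subsets of $\partial X$ are closed. So we can replace $H$ by a countable dense subgroup. Choose $\mu$ as in Section \ref{prelim}, with support $H$. By Theorem \ref{drift} and Lemma \ref{pairs}, $d_T=\pi$ almost everywhere for $\nu\times\nu$. For $p\in\partial X$ set
$$B(p)=\{\xi:d_T(p,\xi)\leq\pi/2\},\qquad \phi(p)=\nu(B(p)).$$

We first show that $\phi$ is not identically zero. The set of triples $(\xi,\eta,p)$ with $\xi,\eta\in B(p)$ is compact, so we can choose a Tits midpoint $m(\xi,\eta)$ for each pair at distance $\pi$ in a Borel way. Let $\xi_1,\dots,\xi_5$ be independent with law $\nu$. For $i<j$, join $\xi_i$ to $\xi_j$ by a Tits geodesic through $m(\xi_i,\xi_j)$. By van Kampen's theorem there are distinct indices $i<j$, $k<l$ such that the corresponding two geodesics share a point $p$.

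The four distances from $p$ to $\xi_i,\xi_j,\xi_k,\xi_l$ have sum $2\pi$, and any two of them have sum at least $\pi$. Hence they all equal $\pi/2$, and $p=m(\xi_i,\xi_j)=m(\xi_k,\xi_l)$. Two independent samples from $m_*(\nu\times\nu)$ therefore coincide with positive probability. So this measure has an atom $p$, and $\phi(p)>0$.

Next, we claim that $B(p_1)\cap B(p_2)\cap B(p_3)$ is $\nu$-null whenever $p_1,p_2,p_3$ are distinct. Otherwise it contains points $\xi_1,\xi_2,\xi_3$ at pairwise distance $\pi$. Join each $\xi_i$ to each $p_j$ by a Tits geodesic. Then $[\xi_i,p_j]$ and $[\xi_k,p_l]$ share a point $q$ for some $i\neq k$ and $j\neq l$. Both geodesics have length at most $\pi/2$, while $d_T(\xi_i,q)+d_T(q,\xi_k)\geq\pi$. Thus $p_j=q=p_l$, a contradiction.

The claim gives $\sum_p\phi(p)\leq2$, so $\phi$ attains a positive maximum on a finite set $W$. By stationarity $\phi(p)=\sum\mu(g)\phi(g^{-1}p)$, so $W$ is $H$-invariant. This contradicts $H$ being non-elementary.
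\end{proof}

\section{Construction of the examples}\label{constr}

\subsection{The metric}
We want every geodesic of $\HH$ to get shorter when pushed in some new direction. Using the same direction for all geodesics would create a fixed point at infinity, so the direction will depend on the geodesic.

\begin{defn}\label{metric}
Let $X$ be the set of pairs $(z,S)$, where $z\in\HH$ and $S$ is a positive definite self-adjoint endomorphism of $T_z\HH$ with determinant $1$. Let $g_0$ be the metric for which a curve in $X$ has squared speed
$$49|\dot z|^2+|S\dot z|^2+\tfrac12\mathrm{tr}\big((S^{-1}\dot S)^2\big),$$
where $\dot S$ is the covariant derivative along the curve.
\end{defn}

The manifold $X$ is diffeomorphic to $\R^4$, and $g_0$ is analytic and invariant under the full isometry group of $\HH$. We denote by $\Pi:X\to\HH$ the projection and by $\HH_0$ the orbit $\{S=\mathrm{Id}\}$. Define $r:X\to[0,\infty)$ by letting $e^{\pm r}$ be the eigenvalues of $S$.

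Identify $G$ with the bundle of oriented orthonormal frames $u=(u_1,u_2)$ of $\HH$. The canonical forms $\sigma_1,\sigma_2$ and the connection form $\sigma_3$ are left invariant, and
$$d\sigma_1=-\sigma_2\wedge\sigma_3,\qquad d\sigma_2=-\sigma_3\wedge\sigma_1,\qquad d\sigma_3=\sigma_1\wedge\sigma_2.$$
Setting $Su_1=e^{-r}u_1$ and $Su_2=e^ru_2$ defines an equivariant double cover $G\times(0,\infty)\to X\setminus\HH_0$, on which
\begin{equation}\label{coord}
\begin{gathered}
g_0=dr^2+a^2\sigma_1^2+b^2\sigma_2^2+c^2\sigma_3^2,\\
a^2=49+e^{-2r},\qquad b^2=49+e^{2r},\qquad c=e^r-e^{-r}.
\end{gathered}
\end{equation}
The map $(\Pi,r)$ is Lipschitz and proper, so $g_0$ is complete. As $\Pi$ is equivariant, $G$ acts properly. The orbit $\HH_0$ is not totally geodesic, because $a'(0)=-b'(0)\neq0$. The same phenomenon occurs at the singular orbit of the Atiyah--Hitchin manifold \cite{AH}.

\subsection{A curvature criterion}
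Below, $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. Consider any metric $ds^2+\sum a_i(s)^2\sigma_i^2$. As in Milnor's computation for left invariant metrics \cite{Mi}, set
$$\lambda_1=\frac{a_1}{a_2a_3},\quad \lambda_2=\frac{a_2}{a_3a_1},\quad \lambda_3=-\frac{a_3}{a_1a_2},\quad \kappa_i=\frac{\lambda_j+\lambda_k-\lambda_i}{2}.$$
Also set $h_i=a_i'/a_i$ and
$$A_i=\frac{a_i''}{a_i},\qquad B_i=h_jh_k+\kappa_j\kappa_k-\lambda_i\kappa_i,\qquad C_i=-\frac{(a_i\kappa_i)'}{a_i}.$$

\begin{lemma}\label{crit}
We have $C_1+C_2+C_3=0$, and the sectional curvature is bounded in terms of the $A_i,B_i,C_i$. It is negative wherever
\begin{equation}\label{ineq}
A_i>0\quad\text{and}\quad A_iB_i>(C_i-C_1)^2\qquad\text{for }i=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
The orthonormal coframe $\theta^0=ds$, $\theta^i=a_i\sigma_i$ satisfies $d\theta^i=h_i\theta^0\wedge\theta^i-\lambda_i\theta^j\wedge\theta^k$. Since $\lambda_i=\kappa_j+\kappa_k$, the connection forms are $\omega^i_0=h_i\theta^i$ and $\omega^k_j=\kappa_i\theta^i$. The curvature forms $\Omega=d\omega+\omega\wedge\omega$ are then
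\begin{align*}
\Omega^j_k&=C_i\,\theta^0\wedge\theta^i-B_i\,\theta^j\wedge\theta^k,\\
\Omega^0_i&=-A_i\,\theta^0\wedge\theta^i+(\lambda_ih_i-\kappa_kh_j-\kappa_jh_k)\,\theta^j\wedge\theta^k.
\end{align*}
The last coefficient equals $C_i$ by the symmetry of the curvature tensor, and summing it over $i$ gives $0$.

Let $e_0,\dots,e_3$ be the dual frame. A tangent plane is given by a unit bivector $\sum(P_i\,e_0\wedge e_i+Q_i\,e_j\wedge e_k)$ satisfying the Pl\"ucker relation $\sum P_iQ_i=0$. Following Thorpe \cite{Th}, we subtract a multiple of this relation and write its curvature as
\begin{equation}\label{form}
K=-\sum_i\big(A_iP_i^2-2(C_i-C_1)P_iQ_i+B_iQ_i^2\big).
\end{equation}
Under \eqref{ineq}, each of the three summands is a positive definite form.
\end{proof}

\begin{prop}\label{neg}
The metric $g_0$ has bounded negative curvature.
\end{prop}

\begin{proof}
We apply Lemma \ref{crit} to \eqref{coord}. Set $t=e^{2r}\geq1$, $D=ab$, $x=1/(ta^2)$ and $y=t/b^2$. Then $x,y\in(0,1)$, $49<a^2\leq50$, and
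$$h_1=-x,\quad h_2=y,\quad h_3=\coth r,\qquad \kappa_1=\frac{e^{-r}}{D},\quad \kappa_2=-\frac{e^r}{D},\quad \kappa_3=\frac{50+c^2}{cD}.$$
Substituting, we get
\begin{align*}
A_1&=x(2-x), & B_1&=\frac{a^2+(a^2-1)t}{D^2}, & C_1&=\frac{(1+y)e^{-r}}{D},\\
A_2&=y(2-y), & B_2&=\frac{b^2+(b^2-1)/t}{D^2}, & C_2&=\frac{(1+x)e^{r}}{D},\\
A_3&=1, & B_3&=\frac{46+t+1/t}{D^2}, & C_3&=-C_1-C_2.
\end{align*}
All these functions are bounded and continuous on $[0,\infty)$. Set $E=(t+45)/D^2$, and notice that $E\geq1/100$. From the formulas,
\begin{equation}\label{lower}
A_1>x,\quad A_2>y,\quad B_1\geq\frac1{100},\quad B_2\geq\frac1{a^2}+\frac x2,\quad B_3\geq E+\frac1{D^2}.
\end{equation}
As $xe^r=e^{-r}/a^2$, we also have
\begin{align*}
D|C_2-C_1|&=|e^r-e^{-r}(1+y-a^{-2})|\leq e^r,\\
D|C_3-C_1|&=e^r+e^{-r}(2+2y+a^{-2})\leq e^r+5e^{-r}.
\end{align*}
Since $(e^r+5e^{-r})^2\leq t+35$, this gives
\begin{equation}\label{upper}
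(C_2-C_1)^2\leq \frac{y}{a^2},\qquad (C_3-C_1)^2<E.
\end{equation}
By \eqref{lower} and \eqref{upper}, the inequalities \eqref{ineq} hold for all $r\geq0$, including $r=0$. So the form \eqref{form} is negative definite, uniformly so for bounded $r$. By continuity the curvature is negative along $\HH_0$ as well.
\end{proof}

\subsection{A deformation}\label{deform}
The reader only interested in Theorem \ref{main} can skip this subsection and take $f=0$ afterwards.

Let $\chi:[0,\infty)\to[0,1]$ be smooth and non-decreasing, zero on $[0,1]$, concave on $[2,\infty)$, and with bounded first and second derivatives. For $\epsilon>0$ and $N=802$ set
$$w=1+\epsilon\chi,\qquad f=\frac{\log w}{N-1},\qquad g_f=e^{-2Nf(r)}dr^2+e^{-2f(r)}(g_0-dr^2).$$
We always take $\epsilon$ so small that $w^2\leq5/4$ and $f'\leq1/800$. Then $g_f$ is a smooth metric on $X$, invariant under all isometries of $\HH$ and $2$-bi-Lipschitz to $g_0$.

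\begin{prop}\label{negf}
For $\epsilon$ small enough, $g_f$ has bounded negative curvature.
\end{prop}

\begin{proof}
We keep the notation of the previous proof for the quantities associated with $g_0$, and primes denote derivatives in $r$. For $g_f$, the quantities in Lemma \ref{crit} are $e^{2Nf}\hat A_i$, $e^{2f}\hat B_i$ and $e^{(N+1)f}C_i$, where
\begin{align*}
\hat A_i&=A_i+(N-2)f'h_i-\big(f''+(N-1)f'^2\big),\\
\hat B_i&=B_i-h_jh_k+w^2(h_j-f')(h_k-f').
\end{align*}
These are bounded, and we have to check \eqref{ineq} for $\hat A_i,\hat B_i,C_i$. For $r\leq1$ nothing has changed, and on $[1,2]$ it holds for small $\epsilon$ by compactness.

Let $r\geq2$, so that $1<h_3<2$. By concavity, $f''+(N-1)f'^2=w''/((N-1)w)\leq0$. Hence
$$\hat A_1>x(1-800f')\geq0,\qquad \hat A_2>y(1+800f'),\qquad \hat A_3\geq1+800f'.$$
Next, $\hat B_i\geq B_i+(w^2-1)h_jh_k-4f'$. As $h_2h_3>0$, $h_3h_1>-2x$ and $h_1h_2=-1/D^2$, from \eqref{lower} we get
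$$\hat B_1\geq\frac1{100}-4f'>0,\qquad \hat B_2\geq\frac{1-400f'}{a^2},\qquad \hat B_3\geq E(1-400f').$$
Finally $(1+800f')(1-400f')\geq1$, so \eqref{ineq} follows from \eqref{upper}.
\end{proof}

\section{Geodesics and isometries}\label{geod}
In this section $X$ carries a metric $g_f$, where either $f=0$ or $f$ is as in Proposition \ref{negf}. It is a Hadamard manifold. We identify $\HH_0$ with $\HH$ as a $G$-set and fix $o\in\HH_0$.

\subsection{Vertical planes}
Let $\ell$ be a line in $\HH$ with arc length parameter $\tau$. The fixed set $F_\ell\subseteq X$ of the reflection in $\ell$ is a convex, totally geodesic surface. It consists of the pairs $(\ell(\tau),S)$ such that $\ell'(\tau)$ is an eigenvector of $S$. Write the eigenvalue as $e^{-r}$, now with $r\in\R$, and let $s=\int_0^re^{-Nf(|r'|)}dr'$. The metric of $F_\ell$ is
$$ds^2+\alpha^2d\tau^2,\qquad \alpha=e^{-f(|r|)}\sqrt{49+e^{-2r}},$$
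and $|s|$ is the distance from $\HH_0$. As $F_\ell$ is negatively curved, $\alpha$ is a strictly convex function of $s$. It tends to $\alpha_\infty=7e^{-f(\infty)}>0$ as $s\to+\infty$, so it is strictly decreasing. The geodesic equation $\ddot s=\alpha\,(d\alpha/ds)\,\dot\tau^2$ then shows that
\begin{equation}\label{concave}
s\text{ is concave along every geodesic of }F_\ell.
\end{equation}
Also, $e^{-f}a$ and $e^{-f}b$ are everywhere larger than $\alpha_\infty$, so that
\begin{equation}\label{lip}
d(p,q)>\alpha_\infty\, d_\HH(\Pi p,\Pi q)\qquad\text{for all }p\neq q.
\end{equation}
In particular $\HH_0$ is quasi-isometrically embedded.

\begin{lemma}\label{noaxis}
No element of $G$ is axial on $X$.
\end{lemma}

\begin{proof}
If $g$ is not hyperbolic on $\HH$, then $d(o,g^no)=o(n)$ and $g$ is not axial. Suppose that $g$ translates $\ell$ by $|g|>0$. By \eqref{lip}, $d(p,gp)>\alpha_\infty|g|$ for all $p$. On $F_\ell$ we have $d(p,gp)\leq\alpha|g|$, which tends to $\alpha_\infty|g|$ as $s\to\infty$. So the displacement function of $g$ has no minimum.
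\end{proof}

By Clairaut's relation, there is a geodesic ray $\gamma_\ell$ in $F_\ell$ starting at $s=\tau=0$ and satisfying
\begin{equation}\label{ray}
\dot\tau=\alpha_\infty/\alpha^2,\qquad \dot s=v,\qquad\text{where }v=\sqrt{1-\alpha_\infty^2/\alpha^2}.
\end{equation}
The function $v$ is positive and decreases to $0$ as $s\to\infty$. Hence, at time $T\to\infty$ along $\gamma_\ell$, we have $s\to\infty$, $s=o(T)$ and $\tau\to\infty$. It follows that the points $\ell(\tau)\in\HH_0$ converge to $\gamma_\ell(\infty)$ as $\tau\to\infty$.

\begin{lemma}\label{noline}
Every point of the limit set of $G$ has the form $\gamma_\ell(\infty)$. No two such points are joined by a line in $X$.
\end{lemma}

\begin{proof}
Let $z_n\in\HH_0$ converge to $\zeta\in\partial\HH$, and let $\ell$ be the line from $o$ towards $\zeta$. Then $z_n=k_n\ell(\tau_n)$, where $\tau_n\to\infty$ and the $k_n$ are rotations around $o$ tending to the identity. So $z_n$ converges in $X\cup\partial X$ to the point $\iota(\zeta)=\gamma_\ell(\infty)$, which only depends on $\zeta$. Thus the limit set is $\iota(\partial\HH)$.

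Suppose that a line $\gamma$ joins $\iota(\zeta')$ to $\iota(\zeta)$. Then $\zeta'\neq\zeta$. Let $\ell$ now be the line of $\HH$ from $\zeta'$ to $\zeta$, and $\bar\ell$ its reverse. The two ends of $\gamma$ are at bounded distance from $\gamma_\ell$ and $\gamma_{\bar\ell}$, which lie in $F_\ell$. So the convex function $d(\gamma(\cdot),F_\ell)$ is bounded, hence constant. It is zero because $X$ has no flat strips. Now $s\to+\infty$ at both ends of $\gamma\subseteq F_\ell$, which contradicts \eqref{concave}.
\end{proof}

\begin{lemma}\label{hull}
The convex hull of $\HH_0$ is $X$.
\end{lemma}

\begin{proof}
The geodesic of $X$ between $\ell(-n),\ell(n)\in\HH_0$ lies in $F_\ell$. By \eqref{concave} it crosses $\{\tau=0\}$ at some height $s_n\geq0$. If a subsequence of $s_n$ were bounded, these geodesics would subconverge to a line between two limit points. So $s_n\to\infty$, and the convex hull contains the ray $\{\tau=0,\ s\geq0\}$. Every point of $X$ lies on such a ray for some $\ell$.
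\end{proof}

\subsection{No fixed points at infinity}

\begin{lemma}\label{nonel}
A subgroup of $G$ containing two independent hyperbolic elements $g_1,g_2$ is non-elementary on $X$.
\end{lemma}

\begin{proof}
The subgroup fixes no point of $X$, and all other flats are lines. So it suffices to exclude a finite orbit in $\partial X$. Passing to powers, suppose that $g_1,g_2$ fix the endpoint of a ray $\gamma$. Then there is $R$ with $d(\gamma(T),g_i\gamma(T))\leq R$ for all $T$ and $i=1,2$.

By \eqref{lip}, $\Pi\gamma$ stays at bounded distance from the axes of both $g_1$ and $g_2$ in $\HH$, so it is bounded. Hence $r(\gamma(T))\to\infty$. Lift $\gamma(T)$ to $(u_T,r_T)\in G\times(0,\infty)$, and pass to a sequence of times along which $u_T$ converges to a frame $u$.

The geodesic from $\gamma(T)$ to $g_i\gamma(T)$ stays in $\{r\geq r_T-2R\}$. Its lift projects to a path in $G$ from $u_T$ to one of the frames $\pm g_iu_T$, defined on an interval of length at most $R$. As $b,c\to\infty$ with $r$, the components $\sigma_2,\sigma_3$ of its velocity tend uniformly to $0$, while $\sigma_1$ stays bounded. In the limit, one of $\pm g_iu$ is obtained from $u$ by the flow dual to $\sigma_1$, which is the geodesic flow of $\HH$. So both $g_1$ and $g_2$ preserve the line tangent to the first vector of $u$. This contradicts independence.
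\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=4$ take $(X,g_0)$. In view of Proposition \ref{neg} and the four lemmas above, only the estimate on $\HH_0$ is left. The lower bound is \eqref{lip}. For the upper bound, consider the curve $r=\log(1+\tau)$ in $F_\ell$. Its speed is
$$\sqrt{49+2(1+\tau)^{-2}}\leq7+\tfrac17(1+\tau)^{-2}.$$
Two symmetric arcs of this kind join $\ell(0)$ to $\ell(T)$ with total length at most $7T+2/7$.

To raise the dimension by one, replace an example $(X,g)$ by $X'=\R\times X$ with the metric $d\rho^2+\cosh^2(\rho)g$. This is again an analytic Hadamard manifold of bounded negative curvature \cite{BO}, and $X=\{\rho=0\}$ is convex and $G$-invariant. The limit set is contained in $\partial X$, and a line with both ends in $\partial X$ lies in $X$. This gives (3), and hence (1), since an axis joins two limit points.

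For (2), notice that each hyperbolic element of $G$ has displacement bounded away from $0$ on $X$, by \eqref{lip} and induction. So its displacement on $X'$ tends to infinity with $|\rho|$, and all its fixed points in $\partial X'$ lie in $\partial X$. Thus (2) for $X'$ follows from (2) for $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quot}]
Let $\Gamma<G$ be the surface group, and let $M=\Gamma\backslash X$ with the metric $g_0$, rescaled so that $K\geq-1$. The injectivity radius is positive by \eqref{lip}.

Suppose that a line $\gamma$ of $X$ projects to a non-wandering geodesic. Then there are lines $\gamma_n\to\gamma$, times $T_n\to\infty$ and $g_n\in\Gamma$ such that $g_n^{-1}\gamma_n(T_n+\cdot)\to\gamma$. It follows that $g_no\to\gamma(\infty)$ and $g_n^{-1}o\to\gamma(-\infty)$, contradicting Lemma \ref{noline}. Accumulation points of orbits of a flow are non-wandering, so all geodesics of $M$ are proper.

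A convex function on $M$ lifts to a convex function on $X$ which is bounded on $\HH_0$, as $\Gamma$ is cocompact there. By Lemma \ref{hull} it is bounded above on $X$, so it is constant on every line.
\end{proof}

\section{Random walks}\label{walks}
Let $\Gamma<G$ be a surface group and $Z_n$ a simple random walk on it. For any of the metrics $g_f$, the walk has positive drift by \eqref{lip}, and it converges to the boundary. Nevertheless $Z_n$ is never axial. Moreover, if $Z'_n$ is an independent copy, then almost surely
$$d(o,[Z_no,Z'_no])\to\infty,$$
since otherwise these geodesics would subconverge to a line between limit points. We now choose $f$ so that the walk also stays far from every ray.

\begin{proof}[Proof of Theorem \ref{slow}]
Define $\eta$ by $\eta(4T)=\big((\vartheta(T)+\sqrt T)/T\big)^2$, so that $\eta(r)\to0$ as $r\to\infty$. Choose $1\leq R_1<R_2<\dots$ tending to infinity with $\eta(r)\leq4^{-k}$ for $r\geq R_k$, and set
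$$\psi(r)=\sum_{k\geq1}2^{-k}e^{-r/R_k}.$$
The function $\psi\leq1$ is smooth and convex, has bounded derivatives, and decreases to $0$. On $[R_k,R_{k+1}]$ it is at least $2^{-k-1}/e$, so $\psi/\eta\to\infty$. Let $\beta$ be smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Apply Proposition \ref{negf} with $\chi=\beta(1-\psi)$. By Section \ref{geod}, the resulting manifold satisfies (1)--(3) and $Go=\HH_0$ is quasi-isometrically embedded.

Regard the speed $v$ in \eqref{ray} as a function of $r$. For $r\geq2$,
$$v(r)^2\geq1-e^{-2(f(\infty)-f(r))}\geq f(\infty)-f(r)\geq\frac{\epsilon\,\psi(r)}{2N}.$$
Therefore
\begin{equation}\label{fast}
\frac{Tv(4T)}{\vartheta(T)+\sqrt T}\to\infty.
\end{equation}
Up to time $T$ the ray $\gamma_\ell$ stays in $\{r\leq2T\}$, and $v$ is decreasing. So \eqref{ray} gives
\begin{equation}\label{height}
d(\gamma_\ell(T),\HH_0)\geq Tv(2T).
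\end{equation}

Suppose that, for some ray $\gamma$, there are $p_n\in\HH_0$ with $d_n=d(o,p_n)\to\infty$ and times $T_n$ with $d(p_n,\gamma(T_n))<\vartheta(d_n)$. As $\vartheta$ is sublinear, $T_n/d_n\to1$ and $p_n\to\gamma(\infty)$. By Lemma \ref{noline} there are $\ell$ and $R$ such that $d(\gamma(T),\gamma_\ell(T))\leq R$ for all $T$. For $n$ large, \eqref{height} yields
$$\vartheta(d_n)>d(\gamma(T_n),\HH_0)\geq\tfrac12d_nv(4d_n)-R,$$
which contradicts \eqref{fast}.
\end{proof}

\end{document}
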